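\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\baselineskip=15pt

\title[Minimal coverings and stability of direct images]{Minimal coverings
of curves and stability of direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f: X\longrightarrow Y$ be a branched covering of degree $n$ of compact
connected Riemann surfaces, where $Y$ has genus $g\geq 1$ and $X$ has genus at
least two. Beauville conjectured that the direct image of a general vector bundle
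on $X$ is semistable, and that it is stable when $g\geq 2$. Coskun, Larson and
Vogt proved this for a general covering. We prove the following, for all ranks
and degrees (see Section \ref{SecMain}):
\begin{enumerate}
\item If the conjecture fails for $f$, then there are an integer $0<\ell<n$ and a
homomorphism of Jacobians $u: J_X\longrightarrow J_Y$ with
$u\circ f^*=\ell\cdot\Id$ and $\Vert u\Vert^2\leq \ell g$, for the norm given by
the principal polarizations.

\item The conjecture holds for $f$ if the norm map of $f$ is, up to sign, the only
shortest vector in its class modulo two in the lattice $\Hom(J_X,J_Y)$. In
particular, it holds if every nonconstant map $X\longrightarrow J_Y$ has degree
greater than $ng/2$.

\item In the $b$--dimensional Hurwitz space of simple coverings of $Y$ of degree
$n$ with $b$ branch points, the conjecture holds outside a closed analytic subset
of codimension at least $b/2$.
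\end{enumerate}
We do not decide the conjecture for the remaining coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $f: X\longrightarrow Y$ be a holomorphic map of degree $n\geq 2$ between
compact connected Riemann surfaces. Throughout, $Y$ has genus $g\geq 1$ and $X$
has genus at least two. The direct image of a vector bundle $V$ of rank $r$ on $X$
is a vector bundle $f_*V$ of rank $nr$ on $Y$. Stability is not preserved by this
operation. For example, the subbundle $\mathcal{O}_Y$ destabilizes
$f_*\mathcal{O}_X$ as soon as $f$ is ramified.

We say that $f$ has \emph{property} (B) if, for every $r\geq 1$ and every
$d\in\mathbb{Z}$, the direct image of a general stable bundle of rank $r$ and
degree $d$ on $X$ is semistable, and is stable when $g\geq 2$. Beauville
conjectured that the following question has a positive answer (see \cite{Be1},
\cite[Conjecture 6.5]{Be2}, \cite{CLV1}):

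\emph{Does every covering $f$ have property {\rm (B)}?}

He proved the expected statement
\begin{enumerate}
\item when $f$ is unramified \cite{Be1},
\item for line bundles $L$ with $\vert\chi(L)\vert< g+g^2/n$ \cite{Be1}, \cite{Be2}.
\end{enumerate}

Semistability and stability are open conditions, so one may also let the covering
vary. A covering of degree $n$ is \emph{simple} if each of its fibers has at least
$n-1$ points. For $b>0$, let $\mathcal{H}_{n,b}(Y)$ be the Hurwitz space of simple
coverings of $Y$ of degree $n$ with $b$ branch points. It is a complex manifold of
dimension $b$, possibly disconnected, on which the branch points are local
coordinates. Coskun, Larson and Vogt proved the following by degenerating the
covering.

\begin{theorem}[{\cite{CLV1}}]\label{thmCLV}
Fix $r$ and $d$. Let $f$ be a general member of any component of
$\mathcal{H}_{n,b}(Y)$, and let $V$ be a general stable bundle of rank $r$ and
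degree $d$ on $X$. Then $f_*V$ is semistable, and it is stable if $g\geq 2$.
\end{theorem}

Theorem \ref{thmCLV} does not decide the question for any given $f$, and it allows
the exceptions to fill up countably many hypersurfaces. The conjecture for an
arbitrary covering is listed as open in the survey \cite{CLV2}. This raises two
further questions:

\emph{How can one tell that a given covering has property {\rm (B)}? How large can
a family of coverings without property {\rm (B)} be?}

We answer the first with a sufficient condition that involves only the Jacobians
$J_X$ and $J_Y$, and we deduce from it a bound for the second.

The principal polarizations make $\Hom(J_X,J_Y)$ a Euclidean lattice (see Section
\ref{SecLattice}). An element $u$ of it is the same as a map $X\longrightarrow J_Y$
up to translation. Its squared length $\Vert u\Vert^2$ is the \emph{degree} of this
map, by which we mean the degree of the pullback of the theta divisor. The norm
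map $\Nm: J_X\longrightarrow J_Y$ of $f$ has $\Vert\Nm\Vert^2=ng$. We call $f$
\emph{minimal} if $\Nm$ and $-\Nm$ are the only shortest vectors of the coset
$$
\Nm+2\,\Hom(J_X,J_Y)\, .
$$
By a theorem of Voronoi, this says that $\Nm$ defines a facet of the Voronoi cell
of the lattice \cite[Chapter 21]{CS}.

Our results are the following (see Section \ref{SecMain}).

\begin{theorem}\label{Result}
\mbox{}
\begin{enumerate}
\item Suppose that $f$ does not have property {\rm (B)}. Then there are an integer
$\ell$ and a homomorphism $u: J_X\longrightarrow J_Y$ such that
\begin{equation}\label{cond}
0<\ell<n\, ,\qquad u\circ f^*=\ell\cdot\Id_{J_Y}\, ,\qquad
\Vert u\Vert^2\leq \ell g\, .
\end{equation}

\item Every minimal covering has property {\rm (B)}. In particular, $f$ has
property {\rm (B)} if every nonconstant map $X\longrightarrow J_Y$ has degree
greater than $ng/2$.

\item For every $Y$, $n$ and $b>0$, there is a closed complex analytic subset
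$\mathcal{Z}\subset\mathcal{H}_{n,b}(Y)$ of codimension at least $b/2$ such that
every covering in $\mathcal{H}_{n,b}(Y)\setminus\mathcal{Z}$ has property {\rm (B)}.
\end{enumerate}
\end{theorem}

When $Y$ is an elliptic curve, part (2) applies to every covering whose degree is
less than twice the least degree of a covering $X\longrightarrow Y$. In part (3),
a single subset $\mathcal{Z}$ serves for all ranks and degrees. It follows that the
general member of \emph{any} irreducible subvariety of $\mathcal{H}_{n,b}(Y)$ of
dimension greater than $b/2$ has property (B). For instance, $b/2-1$ of the branch
points may be prescribed arbitrarily if the others are general.

Theorem \ref{Result} falls short of the full conjecture. There are coverings that
admit a pair $(\ell,u)$ as in \eqref{cond}, and we do not decide in general whether
they have property (B).

The homomorphism $u$ records how the determinant of a canonical subbundle of $f_*V$
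depends on $V$. Its length is bounded by Bogomolov's inequality on $Y\times Y$.
Using that inequality to control the restriction of a bundle to a curve is a
standard technique; see \cite[Chapter 7]{HL}, and \cite{DS} for a recent application
to Picard bundles. The proof of part (3) uses the classical variation of a
differential with the branch points, which goes back to Rauch \cite{Ra}.

\section{Infinitesimal deformations}

We need two first order computations. In the first the bundle moves, and in the
second the covering moves.

\subsection{Deformations of a vector bundle on the covering}\label{SecBundle}

Fix $r$ and $d$. Let $U$ be the moduli space of stable bundles of rank $r$ and
degree $d$ on $X$. It is smooth and irreducible. The morphism
$$
\det: U\longrightarrow \Pic^d(X)
$$
is smooth and surjective, and its fibers are irreducible and unirational. There is
also a smooth irreducible variety $S$, open in a Quot scheme, carrying a family
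$\{V_s\}_{s\in S}$ of stable bundles such that $S\longrightarrow U$ is surjective and
each Kodaira--Spencer map
\begin{equation}\label{ks}
\mathrm{T}_sS\longrightarrow \mathrm{H}^1(X,\End(V_s))
\end{equation}
is surjective. For these facts see \cite{Se}, \cite{LP}.

Take a vector bundle $V$ on $X$, and put $E=f_*V$. Let $y\in Y$ be a point that is
not a branch point, and let $z$ be a coordinate centered at $y$. Then
\begin{equation}\label{fiber}
E_y=\bigoplus_{x\in f^{-1}(y)}V_x\, .
\end{equation}
We regard an element $a\in\End(V_x)$ as an endomorphism of $E_y$ that vanishes on
the other summands.

\begin{lemma}\label{lemPole}
Let $P$ be an endomorphism of $E$ that extends to the direct image of every first
order deformation of $V$. Then, for each $x\in f^{-1}(y)$ and $a\in\End(V_x)$,
there is a section
$$
\Phi\in \mathrm{H}^0(Y,\End(E)\otimes\mathcal{O}_Y(y))
$$
whose principal part at $y$ is $[a,P_y]/z$.
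\end{lemma}

\begin{proof}
Let $\xi\in\mathrm{H}^1(X,\End(V))$ be the class of the principal part $a/z$ at $x$.
The direct image of the deformation with class $\xi$ is classified by the image
$\xi'$ of $\xi$ under the natural homomorphism
$f_*\End(V)\longrightarrow\End(E)$. So $\xi'$ is the class of the principal part
$a/z$ at $y$. The obstruction to extending $P$ is
$[\xi',P]\in\mathrm{H}^1(Y,\End(E))$, which is the class of the principal part
$[a,P_y]/z$. A principal part with zero class is the principal part of a global
meromorphic section.
\end{proof}

\subsection{Deformations of a covering together with a one--form}\label{SecCover}

Over a small ball $B\subset\mathcal{H}_{n,b}(Y)$ we have a holomorphic family of
coverings
$$
f_t: X_t\longrightarrow Y\, ,\qquad t\in B\, .
$$
Denote the ramification points of $f_t$ by $x_1(t),\ldots,x_b(t)$, and their sum by
$R_t$. Choose a coordinate $z$ on $Y$ near the $i$-th branch point, and let $z_i(t)$
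be its value at that branch point. The functions $z_1,\ldots,z_b$ are coordinates on
$B$. Near $x_i(t)$, the total space of the family has coordinates $(w,t)$ in which
$f_t$ is given by
\begin{equation}\label{local}
z=z_i(t)+w^2\, .
\end{equation}
We call $w\longmapsto -w$ the \emph{local involution} at $x_i(t)$.

\begin{lemma}\label{lemDim}
Let $Z\subset B$ be a connected locally closed submanifold, and let
$\eta_t\in\mathrm{H}^0(X_t,K_{X_t})$, $t\in Z$, be a holomorphic family of one--forms
with constant periods. Suppose that, for all $t\in Z$ and all $i$, the form $\eta_t$
is not invariant under the local involution at $x_i(t)$. Then $\dim Z\leq b/2$.
\end{lemma}

\begin{proof}
Take $t\in Z$ and $v\in\mathrm{T}_tZ$. Away from the ramification points, a local
coordinate on $Y$ is a local coordinate on all the nearby fibers. Differentiate
$\eta_t$ in the direction $v$, keeping this coordinate fixed. The result is a well
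defined holomorphic one--form on $X_t\setminus R_t$. Its periods are the derivatives
of the periods of $\eta_t$, so they vanish. Hence it equals $\mathrm{d}\varphi_v$ for
a holomorphic function $\varphi_v$ on $X_t\setminus R_t$, which is unique up to an
additive constant.

Near $x_i(t)$, write $\eta_t=\mathrm{d}\big(\sum_{j\geq 1}a_{ij}(t)w^j\big)$. By
\eqref{local}, the derivative of $w$ in the direction $v$ at fixed $z$ is
$-v(z_i)/(2w)$. Therefore
\begin{equation}\label{phi}
\varphi_v=\text{constant}+\sum_{j\geq 1}v(a_{ij})\,w^j
-\frac{v(z_i)}{2}\sum_{j\geq 1}j\,a_{ij}(t)\,w^{j-2}\, .
\end{equation}
Thus $\varphi_v$ has at most simple poles, and we obtain a linear map
\begin{equation}\label{lin}
\mathrm{T}_tZ\longrightarrow \mathrm{H}^0(X_t,\mathcal{O}_{X_t}(R_t))/\mathbb{C}\, ,
\qquad v\longmapsto\varphi_v\, .
\end{equation}

By hypothesis, for each $i$ there is an odd $j$ such that $a_{ij}$ is not identically
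zero on $Z$. Let $j_i$ be the least such $j$. Choose $t\in Z$ with
$a_{ij_i}(t)\neq 0$ for all $i$. The coefficient of the odd power $w^{j_i-2}$ in
\eqref{phi} is then
$$
-\frac{j_i}{2}\,a_{ij_i}(t)\,v(z_i)\, ,
$$
because the first sum contains no odd power below $w^{j_i}$. So if $\varphi_v$ is
constant, then $v(z_i)=0$ for all $i$, and hence $v=0$. In other words, \eqref{lin}
is injective at this $t$.

The divisor $R_t$ is effective of degree $b$. It is special, since
$K_{X_t}(-R_t)=f_t^*K_Y$ has a nonzero section. Clifford's theorem gives
$\dim\mathrm{H}^0(X_t,\mathcal{O}_{X_t}(R_t))-1\leq b/2$, and the lemma follows.
\end{proof}

\section{Obstruction to extension of a direct sum decomposition}

A polystable bundle that is not stable need not have a canonical proper subbundle,
so the method of Section \ref{SecFilt} does not apply to it. Here we exclude this
case when $g\geq 2$.

\begin{proposition}\label{propIndec}
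Suppose that $g\geq 2$. Then $f_*V$ is indecomposable for a general $V\in U$.
\end{proposition}

\begin{proof}
Consider the pairs $(s,P)$, where $s\in S$ and $P$ is an endomorphism of $f_*V_s$
with $P^2=P$ and $P\neq 0,\Id$. They form a scheme of finite type over $S$. If the
proposition is false, then some irreducible component of it, with its reduced
structure, dominates $S$. By generic smoothness, there is a pair $(s,P)$ at which
every tangent vector to $S$ lifts. Since \eqref{ks} is surjective, $V=V_s$ and $P$
satisfy the hypothesis of Lemma \ref{lemPole}.

Let $Y^0\subset Y$ be the set of points $y$ that are not branch points and satisfy
$\mathrm{H}^0(Y,\mathcal{O}_Y(2y))=\mathbb{C}$. Its complement is finite, because
$g\geq 2$. Take $y\in Y^0$, $x\in f^{-1}(y)$ and $a\in\End(V_x)$, and let $\Phi$ be
as in Lemma \ref{lemPole}. The function $\tr(\Phi^2)$ is a section of
$\mathcal{O}_Y(2y)$, so it is constant. Its coefficient of $z^{-2}$ gives
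\begin{equation}\label{trace}
0=\tr([a,P_y]^2)=2\,\tr(aP_yaP_y)-2\,\tr(a^2P_y)\, .
\end{equation}

Let $P(x)\in\End(V_x)$ be the diagonal block of $P_y$ at $x$ in \eqref{fiber}. Apply
\eqref{trace} to $a=e\otimes\phi$, where $e\in V_x$ and $\phi\in V_x^*$. We get
$$
\phi(P(x)e)\cdot\big(\phi(P(x)e)-\phi(e)\big)=0\, .
$$
Both factors are polynomials in $(e,\phi)$, so one of them vanishes identically.
Hence $P(x)=0$ or $P(x)=\Id$.

The block $P(x)$ depends continuously on $x$ in the connected surface $f^{-1}(Y^0)$.
So the same alternative holds for all $x$, and
$$
\mathrm{rank}(P)=\tr(P_y)=\sum_{x\in f^{-1}(y)}\tr(P(x))
$$
equals $0$ or $nr$. This contradicts $P\neq 0,\Id$.
\end{proof}

\section{Canonical filtrations and homomorphisms of Jacobians}\label{SecFilt}

In this section we attach a homomorphism $J_X\longrightarrow J_Y$ to each graded
piece of the canonical filtration of a general direct image, and we bound its length.

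\subsection{The lattice of homomorphisms}\label{SecLattice}

Let $C$ and $T$ be compact connected Riemann surfaces. The principal polarizations
give Hermitian metrics on the Lie algebras of $J_C=\Pic^0(C)$ and $J_T$. A
homomorphism $u: J_T\longrightarrow J_C$ has a dual
$u^\dagger: J_C\longrightarrow J_T$, whose differential is the adjoint of the
differential $\mathrm{d}u$. The formula
$$
\langle u,v\rangle=\mathrm{Re}\,\tr(\mathrm{d}u\circ\mathrm{d}v^\dagger)
$$
defines an inner product on $\Hom(J_T,J_C)$, and
$\Vert u^\dagger\Vert=\Vert u\Vert$.

We use three classical facts about correspondences \cite[Chapter 11]{BL}. Let
$\alpha_T: T\longrightarrow J_T$ be an Abel--Jacobi map. First, $\Vert u\Vert^2$ is
the degree of the pullback of the theta divisor by $u\circ\alpha_T$. Second, for our
covering $f$,
\begin{equation}\label{nm}
\Nm^\dagger=f^*\, ,\qquad \Nm\circ f^*=n\cdot\Id\, ,\qquad \Vert\Nm\Vert^2=ng\, .
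\end{equation}
Third, let $\mathcal{L}$ be a line bundle on $C\times T$ that has degree $e$ on the
curves $C\times\{t\}$ and degree $\lambda$ on the curves $\{c\}\times T$. The map
$t\longmapsto\mathcal{L}\vert_{C\times\{t\}}$ is a translate of $u\circ\alpha_T$ for a
unique $u\in\Hom(J_T,J_C)$, and
\begin{equation}\label{square}
c_1(\mathcal{L})^2=2e\lambda-2\Vert u\Vert^2\, .
\end{equation}

\subsection{Determinants of the graded pieces}

Let $E$ be a vector bundle on $Y$ that is not polystable. We define its
\emph{canonical filtration}
\begin{equation}\label{filt}
0=E_0\subset E_1\subset\cdots\subset E_m=E
\end{equation}
as follows. If $E$ is not semistable, it is the Harder--Narasimhan filtration. If $E$
is semistable, then $m=2$ and $E_1$ is the socle, that is, the largest polystable
subbundle with the same slope as $E$ \cite[Section 1.5]{HL}. In both cases $m\geq 2$,
the quotients $E_i/E_{i-1}$ are semistable, and their slopes $\mu_i$ satisfy
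\begin{equation}\label{slopes}
\mu_1\geq\mu_2\geq\cdots\geq\mu_m\, .
\end{equation}
The filtration is compatible with isomorphisms and with tensoring by line bundles.

In an algebraic family of bundles on $Y$, polystability is a constructible condition.
The canonical filtrations of the other members form a constructible subset of a
finite union of relative flag schemes, with exactly one point over each such member.
Suppose that the base is an irreducible variety and that the general member is not
polystable. As we are in characteristic zero, it follows that over a dense open subset
of the base the canonical filtrations form a filtration of the family by subbundles.

For the rest of this section, suppose that $f_*V$ is not polystable for a general
$V\in U$. Then there is a dense open subset $U^0\subset U$ on which the length $m$,
the ranks $k_i=\mathrm{rank}(E_i/E_{i-1})$ and the slopes $\mu_i$ for $E=f_*V$ are
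constant, and on which
$$
\delta_i: U^0\longrightarrow\Pic(Y)\, ,\qquad V\longmapsto\det(E_i/E_{i-1})
$$
is a morphism for each $i$.

\begin{lemma}\label{lemHom}
The numbers $\ell_i=k_i/r$ are positive integers with sum $n$. There are homomorphisms
$u_i: J_X\longrightarrow J_Y$ such that $u_i\circ f^*=\ell_i\cdot\Id$ and
\begin{equation}\label{twist}
\delta_i(V\otimes L)=\delta_i(V)\otimes u_i(L)^{\otimes r}
\end{equation}
whenever $L\in J_X$ and both $V$ and $V\otimes L$ lie in $U^0$.
\end{lemma}

\begin{proof}
A rational map from a smooth variety to an abelian variety is a morphism, so
$\delta_i$ extends to $U$. It is constant on the fibers of
$\det: U\longrightarrow\Pic^d(X)$, since they are unirational. As $\det$ is smooth
and surjective, $\delta_i$ factors through a morphism
$\Pic^d(X)\longrightarrow\Pic(Y)$. This morphism is a translate of a homomorphism
$u_i$. Now \eqref{twist} follows from
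$\det(V\otimes L)=(\det V)\otimes L^{\otimes r}$.

For $M\in J_Y$ we have $f_*(V\otimes f^*M)=(f_*V)\otimes M$. Hence
$$
\delta_i(V\otimes f^*M)=\delta_i(V)\otimes M^{\otimes k_i}
$$
for $V\in U^0$ and general $M$. Comparing with \eqref{twist}, we get
$r\cdot u_i\circ f^*=k_i\cdot\Id$. So $u_i\circ f^*$ acts on the lattice
$\mathrm{H}_1(J_Y,\mathbb{Z})$ as the scalar $k_i/r$, which must therefore be an
integer. Finally, $\sum_i k_i=nr$.
\end{proof}

\subsection{The length of the homomorphisms}

We use Bogomolov's theorem in the following form \cite[Theorem 7.3.3]{HL}. Let
$\mathcal{G}$ be a torsionfree sheaf of rank $k$ on a smooth complex projective
surface, with $c_1(\mathcal{G})^2<2k\,\ch_2(\mathcal{G})$. Then there is a subsheaf
$\mathcal{G}'\subset\mathcal{G}$, of rank $0<k'<k$, such that the class
$$
\zeta=c_1(\mathcal{G}')/k'-c_1(\mathcal{G})/k
$$
satisfies $\zeta^2>0$ and $\zeta\cdot H>0$ for every ample $H$. The next lemma is a
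well known consequence.

\begin{lemma}\label{lemBog}
Let $T$ be a compact connected Riemann surface, and let $\mathcal{G}$ be a torsionfree
sheaf of rank $k$ on $Y\times T$ whose restriction to a general curve $Y\times\{t\}$
is semistable. Then
$$
\ch_2(\mathcal{G})\leq c_1(\mathcal{G})^2/(2k)\, .
$$
\end{lemma}

\begin{proof}
Otherwise, take $\mathcal{G}'$ and $\zeta$ as above. The class of $Y\times\{t\}$ is nef
and nonzero. By the Hodge index theorem, its intersection with $\zeta$ is positive.
So $\mathcal{G}'$ destabilizes the restriction of $\mathcal{G}$ to a general
$Y\times\{t\}$, which is a contradiction.
\end{proof}

\begin{proposition}\label{propLength}
For every homomorphism $h: J_Y\longrightarrow J_X$,
\begin{equation}\label{main}
\sum_{i=1}^m\frac{\Vert u_i\circ h\Vert^2}{\ell_i}\leq\Vert h\Vert^2\, .
\end{equation}
Consequently, $\Vert u_i\Vert^2\leq\ell_i\, g$ for every $i$.
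\end{proposition}

\begin{proof}
Let $T$ be a second copy of $Y$, with an Abel--Jacobi map $\alpha_T$ that sends a point
$t_0$ to $0$. Take a Poincar\'e bundle on $X\times J_X$ that is trivial on
$\{x_0\}\times J_X$ for some $x_0\in X$. Let $\mathcal{P}$ be its pullback to
$X\times T$ by $\Id_X\times(h\circ\alpha_T)$. Then $\mathcal{P}$ has degree zero on the
fibers of both projections, and \eqref{square} gives
$$
c_1(\mathcal{P})^2=-2\Vert h\Vert^2\, .
$$
Fix $V\in U^0$, and define the vector bundle
$$
\mathcal{E}=(f\times\Id_T)_*(p_X^*V\otimes\mathcal{P})
$$
on $Y\times T$, where $p_X: X\times T\longrightarrow X$ is the projection.

Let $R$ be the ramification divisor of $f$. By the Grothendieck--Riemann--Roch theorem,
$\ch(\mathcal{E})$ is the direct image of
$$
\big(r+p_X^*c_1(V)\big)\cdot e^{c_1(\mathcal{P})}\cdot\big(1-\tfrac12\, p_X^*R\big)\, .
$$
The class $c_1(\mathcal{P})$ has zero intersection with every divisor pulled back from
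$X$. Therefore
\begin{equation}\label{ch2}
\ch_2(\mathcal{E})=\frac r2\,c_1(\mathcal{P})^2=-r\Vert h\Vert^2\, .
\end{equation}
Moreover, if $y$ is not a branch point, then
\begin{equation}\label{horiz}
\mathcal{E}\vert_{\{y\}\times T}=\bigoplus_{x\in f^{-1}(y)}V_x\otimes
\mathcal{P}\vert_{\{x\}\times T}
\end{equation}
is a direct sum of line bundles of degree zero. In particular, it is semistable of
degree zero.

The restriction of $\mathcal{E}$ to $Y\times\{t\}$ is the direct image of
$V\otimes h(\alpha_T(t))$. The latter bundle lies in $U^0$ for $t=t_0$, and hence for
general $t$. The canonical filtrations of these restrictions form a filtration by
subbundles over a dense open subset of $T$. Extend it to a filtration by saturated
subsheaves
$$
0=\mathcal{E}_0\subset\mathcal{E}_1\subset\cdots\subset\mathcal{E}_m=\mathcal{E}\, .
$$
The sheaf $\mathcal{G}_i=\mathcal{E}_i/\mathcal{E}_{i-1}$ is torsionfree of rank
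$k_i=r\ell_i$. Its restriction to a general $Y\times\{t\}$ is semistable of slope
$\mu_i$.

Let $\lambda_i$ be the degree of $\det\mathcal{G}_i$ on the curves $\{y\}\times T$. By
\eqref{twist}, the map $t\longmapsto(\det\mathcal{G}_i)\vert_{Y\times\{t\}}$ is a
translate of $r\cdot u_i\circ h\circ\alpha_T$. So \eqref{square} gives
$$
c_1(\mathcal{G}_i)^2=2k_i\mu_i\lambda_i-2r^2\Vert u_i\circ h\Vert^2\, ,
$$
and Lemma \ref{lemBog} yields
$$
\ch_2(\mathcal{G}_i)\leq\mu_i\lambda_i-r\,\frac{\Vert u_i\circ h\Vert^2}{\ell_i}\, .
$$
Summing over $i$ and using \eqref{ch2}, we obtain
\begin{equation}\label{sum}
r\sum_{i=1}^m\frac{\Vert u_i\circ h\Vert^2}{\ell_i}\leq
r\Vert h\Vert^2+\sum_{i=1}^m\mu_i\lambda_i\, .
\end{equation}

For general $y$, the restriction of $\mathcal{E}_i$ to $\{y\}\times T$ is a subsheaf of
the bundle in \eqref{horiz}. Hence $\lambda_1+\cdots+\lambda_i\leq 0$, with equality
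for $i=m$. In view of \eqref{slopes},
$$
\sum_{i=1}^m\mu_i\lambda_i=\sum_{i=1}^{m-1}(\mu_i-\mu_{i+1})
(\lambda_1+\cdots+\lambda_i)\leq 0\, .
$$
Together with \eqref{sum}, this proves \eqref{main}.

For the last assertion, put $A=\mathrm{d}u_i\circ\mathrm{d}u_i^\dagger$. This is a
positive semidefinite Hermitian endomorphism of a vector space of dimension $g$, and
$\tr(A)=\Vert u_i\Vert^2$. Take $h=u_i^\dagger$ in \eqref{main} and keep only the
$i$-th term. We get $\tr(A^2)\leq\ell_i\,\tr(A)$. By the Cauchy--Schwarz inequality,
$$
\tr(A)^2\leq g\,\tr(A^2)\leq g\,\ell_i\,\tr(A)\, .
$$
Hence $\Vert u_i\Vert^2\leq\ell_i\,g$.
\end{proof}

\section{Coverings and stability of the general direct image}\label{SecMain}

We now prove the three parts of Theorem \ref{Result} in turn.

\subsection{An arbitrary covering}

\begin{theorem}\label{thmCrit}
If there is no pair $(\ell,u)$ satisfying \eqref{cond}, then $f$ has property {\rm (B)}.
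\end{theorem}

\begin{proof}
Fix $r$ and $d$. Suppose that $f_*V$ is not polystable for a general $V\in U$. Since
$m\geq 2$, Lemma \ref{lemHom} gives $0<\ell_1<n$ and $u_1\circ f^*=\ell_1\cdot\Id$.
Proposition \ref{propLength} gives $\Vert u_1\Vert^2\leq\ell_1 g$. So $(\ell_1,u_1)$
satisfies \eqref{cond}, contrary to the hypothesis.

Thus $f_*V$ is polystable for a general $V$, and in particular it is semistable. If
$g\geq 2$, it is also indecomposable by Proposition \ref{propIndec}, and therefore it
is stable.
\end{proof}

\subsection{Minimal coverings}

For any $u\in\Hom(J_X,J_Y)$ we have
$$
\Vert\Nm-2u\Vert^2=\Vert\Nm\Vert^2+4\big(\Vert u\Vert^2-\langle u,\Nm\rangle\big)\, .
$$
So $f$ is minimal if and only if
\begin{equation}\label{min}
\langle u,\Nm\rangle<\Vert u\Vert^2\qquad\text{for all }\ u\notin\{0,\Nm\}\, .
\end{equation}

\begin{theorem}\label{thmMin}
A minimal covering has property {\rm (B)}. If every nonconstant map
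$X\longrightarrow J_Y$ has degree greater than $ng/2$, then $f$ is minimal.
\end{theorem}

\begin{proof}
Let $(\ell,u)$ satisfy \eqref{cond}. By \eqref{nm}, we have $u\notin\{0,\Nm\}$ and
$$
\langle u,\Nm\rangle=\tr(\mathrm{d}(u\circ f^*))=\ell g\geq\Vert u\Vert^2\, .
$$
This violates \eqref{min}. So a minimal covering admits no such pair, and Theorem
\ref{thmCrit} applies to it.

Now suppose that $f$ is not minimal. Take $u$ violating \eqref{min}, and put
$v=\Nm-u$. Then $u$ and $v$ are nonzero, and $\langle u,v\rangle\geq 0$. Hence
$$
\Vert u\Vert^2+\Vert v\Vert^2\leq\Vert\Nm\Vert^2=ng\, .
$$
So one of $u$ and $v$ gives a nonconstant map $X\longrightarrow J_Y$ of degree at most
$ng/2$.
\end{proof}

\subsection{Coverings in a Hurwitz space}

Any covering $f$ factors as
\begin{equation}\label{factor}
X\stackrel{f'}{\longrightarrow}Y'\stackrel{q}{\longrightarrow}Y\, ,
\end{equation}
where $q$ is the unramified covering that corresponds to the image of $\pi_1(X)$ in
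$\pi_1(Y)$. The map $f'$ is surjective on fundamental groups. The genus of $Y'$ is at
least two if and only if $g\geq 2$.

If $f\in\mathcal{H}_{n,b}(Y)$, then $f'$ is a simple covering with $b>0$ branch points,
so its degree is at least two. As $f$ moves in a small ball $B$, the curve $Y'$ stays
fixed, and $f\longmapsto f'$ identifies $B$ with an open subset of a Hurwitz space of
$Y'$. Define
$$
\mathcal{Z}\subset\mathcal{H}_{n,b}(Y)
$$
to be the set of all $f$ such that $f'$ admits a pair $(\ell,u)$ as in \eqref{cond},
with $n$ and $g$ replaced by the degree of $f'$ and the genus of $Y'$.

\begin{lemma}\label{lemOutside}
Every $f\in\mathcal{H}_{n,b}(Y)\setminus\mathcal{Z}$ has property {\rm (B)}.
\end{lemma}

\begin{proof}
By Theorem \ref{thmCrit}, the covering $f'$ has property (B). Put $W=f'_*V$ for a
general $V\in U$, so that $f_*V=q_*W$. Take an unramified Galois covering
$\pi:\widetilde{Y}\longrightarrow Y$ that factors through $q$. Then $\pi^*q_*W$ is the
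direct sum of the pullbacks of $W$ by the various maps
$\widetilde{Y}\longrightarrow Y'$ over $Y$. These pullbacks all have the same slope.

A vector bundle is semistable, or polystable, if and only if its pullback by a finite
covering is so \cite[Section 3.2]{HL}. Hence $f_*V$ is semistable. If $g\geq 2$, then
$W$ is stable, so $f_*V$ is polystable. It is then stable by Proposition
\ref{propIndec}.
\end{proof}

\begin{theorem}\label{thmHur}
The subset $\mathcal{Z}\subset\mathcal{H}_{n,b}(Y)$ is closed and analytic, and its
dimension is at most $b/2$.
\end{theorem}

\begin{proof}
Both assertions are local, so we work in a small ball $B$ as in Section \ref{SecCover}.
Replacing $Y$ by $Y'$, we may assume that the maps $f_t$ are surjective on fundamental
groups.

Identify the groups $\mathrm{H}_1(X_t,\mathbb{Z})$, $t\in B$, with one lattice $\Gamma$.
A homomorphism $J_{X_t}\longrightarrow J_Y$ is the same as a group homomorphism
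$$
u:\Gamma\longrightarrow\mathrm{H}_1(Y,\mathbb{Z})
$$
whose transpose $u^*$ sends $\mathrm{H}^0(Y,K_Y)$ into $\mathrm{H}^0(X_t,K_{X_t})$. The
latter subspace of $\Hom(\Gamma,\mathbb{C})$ varies holomorphically with $t$. So, for
each $u$, the set $Z_u\subset B$ where this condition holds is closed and analytic.

On $Z_u$, both $u\circ f_t^*$ and $\Vert u\Vert^2$ are independent of $t$. Indeed,
$f_t^*$ acts on homology as the transfer, $u^\dagger$ acts as the adjoint of $u$ for the
intersection forms, and $2\Vert u\Vert^2$ is the trace of $u\circ u^\dagger$ on
$\mathrm{H}_1(Y,\mathbb{Z})$. For $t\in Z_u$, the number $2\Vert u\Vert^2$ is also the
squared Hilbert--Schmidt norm of the real linear map $u$ for the Hodge metrics. After
shrinking $B$, the Hodge metrics on $\Gamma\otimes\mathbb{R}$ are uniformly equivalent.
So only finitely many $u$ satisfy \eqref{cond} at some point of $B$, and
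$\mathcal{Z}\cap B$ is the union of the corresponding sets $Z_u$. This proves that
$\mathcal{Z}$ is closed and analytic.

Fix one of these pairs $(\ell,u)$, and let $Z$ be a connected component of the smooth
locus of $Z_u$. It remains to show that $\dim Z\leq b/2$.

The map $\Nm:\Gamma\longrightarrow\mathrm{H}_1(Y,\mathbb{Z})$ is surjective, and
$\ell/n$ is not an integer. Hence $u\neq(\ell/n)\Nm$. The holomorphic forms and their
conjugates span $\mathrm{H}^1(Y,\mathbb{C})$, so there is an
$\omega\in\mathrm{H}^0(Y,K_Y)$ with
\begin{equation}\label{neq}
u^*[\omega]\neq\frac{\ell}{n}\,[f_t^*\omega]\, .
\end{equation}
For $t\in Z$, let $\eta_t$ be the holomorphic one--form on $X_t$ with class
$u^*[\omega]$. These forms vary holomorphically and have constant periods. The relation
$u\circ f_t^*=\ell\cdot\Id$ says that the trace of $\eta_t$ under $f_t$ is $\ell\omega$.

Consider the meromorphic function $\rho_t=\eta_t/f_t^*\omega$ on $X_t$. Suppose that
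$\rho_t=f_t^*\rho$ for a function $\rho$ on $Y$. Taking traces gives
$\ell\omega=n\rho\,\omega$, so $\rho=\ell/n$. This contradicts \eqref{neq}. Therefore
$\rho_t\notin\mathbb{C}(Y)$.

There is no field strictly between $\mathbb{C}(Y)$ and $\mathbb{C}(X_t)$. To see this,
suppose that $f_t$ factors as $X_t\longrightarrow C\longrightarrow Y$ with both maps of
degree at least two. The second map is surjective on fundamental groups, so it has a
branch point $y$. Then $f_t^{-1}(y)$ has at most $n-2$ points, which is impossible for a
simple covering.

It follows that $\rho_t$ generates $\mathbb{C}(X_t)$ over $\mathbb{C}(Y)$. So it takes
$n$ distinct values on a general fiber of $f_t$. In particular, it is not invariant
under any of the local involutions. Since $f_t^*\omega$ is invariant under all of them,
$\eta_t$ is invariant under none. Lemma \ref{lemDim} now gives $\dim Z\leq b/2$.
\end{proof}

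Theorems \ref{thmCrit} and \ref{thmMin} are parts (1) and (2) of Theorem \ref{Result}.
Part (3) follows from Lemma \ref{lemOutside} and Theorem \ref{thmHur}.

\end{document}
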